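\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cir}[1]{\langle #1\rangle}
\newcommand{\HWP}{\mathrm{HWP}}

\title{Constructing uniform 2-factorizations via trades: the Hamilton-Waterloo problem without short odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The uniform Hamilton-Waterloo problem asks for a factorization of $K_v$, or of $K_v$ minus a $1$-factor, into $\alpha$ $C_M$-factors and $\beta$ $C_N$-factors. We prove that the obvious necessary conditions are sufficient for every $v$, provided that neither $M$ nor $N$ belongs to $\{3,5,7,9\}$. In particular, the problem is completely solved when both lengths are even, and when both are at least $10$. The proof factorizes several blown-up cycles independently and then trades edges between their factors.
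\end{abstract}

\section{Introduction}

A \emph{$C_k$-factor} of a graph is a spanning subgraph whose components are $k$-cycles, and a \emph{$C_k$-factorization} is a partition of the edge set into $C_k$-factors. We write $K_v^*$ for $K_v$ if $v$ is odd, and for $K_v$ with a $1$-factor removed if $v$ is even. The complete multipartite graph with $p$ parts of size $z$ is denoted by $K_p[z]$. Factorizations of these graphs with a single cycle length are completely understood.

\begin{theorem}[see \cite{AH,ASSW,HS}]\label{OP}
If $k\geq3$ divides $v$ and $(k,v)\neq(3,6),(3,12)$, then $K_v^*$ has a $C_k$-factorization.
\end{theorem}

\begin{theorem}[\cite{Liu}]\label{Liu}
Let $k\geq4$ divide $pz$ and let $(p-1)z$ be even. If $p=2$, assume also that $k$ is even and $(k,z)\neq(6,6)$. Then $K_p[z]$ has a $C_k$-factorization.
\end{theorem}

The uniform \emph{Hamilton-Waterloo Problem} $\HWP(v;M,N;\alpha,\beta)$ is the corresponding question for two lengths: can $K_v^*$ be factored into $\alpha$ $C_M$-factors and $\beta$ $C_N$-factors? In view of Theorem~\ref{OP} we take $\alpha,\beta\geq1$, and then a solution requires
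\begin{equation}\label{nec}
M\mid v,\qquad N\mid v,\qquad \alpha+\beta=\left\lfloor\frac{v-1}{2}\right\rfloor .
\end{equation}
These conditions suffice for all sufficiently large $v$ \cite{GJKKO,KS}, but no explicit bound on $v$ comes with those results. The main explicit results are surveyed in \cite{Survey}, and include the following.

\begin{theorem}\label{known}
Assume \eqref{nec} and let $\ell=\mathrm{lcm}(M,N)$. Then $\HWP(v;M,N;\alpha,\beta)$ is solvable in each of the following cases.
\begin{enumerate}
\item {\rm\cite{BD,BDD,Hag}} $M$ and $N$ are even, and either one divides the other, or $\alpha$ and $\beta$ are even, or $4\mid v$ and $1\notin\{\alpha,\beta\}$.
\item {\rm\cite{BDTodd}} $M<N$ are odd, $v/\ell\notin\{1,2,4,6\}$, $\alpha\neq1$, $\beta\notin\{1,3\}$ and $(M,N,\beta)\neq(5,7,5)$.
\item {\rm\cite{BDPT}} $M,N>3$, $\gcd(M,N)\geq3$ and $v=4s\ell$ with $s\geq3$, where $s\neq4$ if $\gcd(M,N)$ is odd, and $s\neq6$ if $\gcd(M,N)=3$.
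\end{enumerate}
\end{theorem}

Further cases with both lengths even are settled in \cite{BDTeven}, which leaves open instances with $1\in\{\alpha,\beta\}$, with $\beta=3$, or with $v=\ell$; see also \cite{SK}. For lengths of opposite parity, the available theorems either require a common divisor \cite{BDTpar,KP} or fix a small even length \cite{OO,WC}.

Our starting point is part 3 of Theorem~\ref{known}, due to Burgess, Danziger, Pastine and Traetta. We remove all of its conditions on $\gcd(M,N)$ and on $v/\ell$, unless one of the lengths is a small odd number.

\begin{theorem}\label{main}
Let $M,N\geq3$ be integers, neither of which lies in $\{3,5,7,9\}$, and let $\alpha,\beta\geq1$. Then $\HWP(v;M,N;\alpha,\beta)$ has a solution if and only if \eqref{nec} holds.
\end{theorem}

The theorem includes coprime lengths, the smallest order $v=\ell$, and a single factor of either type. It follows that the possible exceptions left in \cite{BDPT} can only occur when $M$ or $N$ is $5$, $7$ or $9$. We do not settle these three lengths, nor the length $3$.

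As in \cite{ASSW,BDPT}, we split $K_v$ into blown-up cycles and factorize these with row-sum matrices and projections. Such factorizations are subject to sum and parity constraints. We overcome them by observing that each blown-up cycle can be relabelled independently of the others, so that factors from different ones can be brought into a position where they exchange edges. These trades are described in Section~\ref{sec:prelim}. Section~\ref{sec:blocks} builds the factorizations to which they are applied, and Section~\ref{sec:main} proves Theorem~\ref{main}.

\section{Preliminary results}\label{sec:prelim}

For a graph $G$, the graph $G[u]$ has vertex set $V(G)\times\Z_u$ and contains every edge $(i,x)(j,y)$ with $ij\in E(G)$; such an edge lies \emph{over} $ij$. The sets $\{i\}\times\Z_u$ are the \emph{layers}, and an edge inside a layer is \emph{pure}. Adding all pure edges to $G[u]$ gives $G[K_u]$. We write $G[K_u]^*$ for $G[K_u]$ if $u$ is odd, and for $G[K_u]$ minus a pure $1$-factor if $u$ is even. If $G'$ is a graph on $\Z_u$, then $G\times G'$ consists of the edges $(i,x)(j,y)$ of $G[u]$ with $xy\in E(G')$.

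The circulant on $\Z_L$ with differences $\pm S$ is denoted by $\cir S_L$, or by $\cir S$ when $L=M$. An \emph{$(a,b)$-factorization} consists of $a$ $C_M$-factors and $b$ $C_N$-factors.

\emph{Throughout Sections~\ref{sec:prelim} and \ref{sec:blocks}, $M\geq11$ is odd.}

\subsection{Some known factorizations}

\begin{theorem}\label{tools}
Let $k\geq3$ and $u\geq1$.
\begin{enumerate}
\item[(a)] {\rm\cite{Hag}} $C_k[2]$ factors into two copies of any bipartite $2$-regular graph of order $2k$.
\item[(b)] {\rm\cite{Las,BS}} $C_k[u]$ and $C_k[K_u]^*$ have Hamilton decompositions.
\item[(c)] {\rm\cite{CNT,Pio}} $C_k[u]$ has a $C_k$-factorization, unless $(k,u)=(3,6)$, or $k$ is odd and $u=2$.
\item[(d)] {\rm\cite{BFM,WLK}} Every connected circulant of odd order and degree $4$ or $6$ has a Hamilton decomposition.
\item[(e)] {\rm\cite{Tho}} A $4$-regular graph with a Hamilton decomposition has a second one.
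\end{enumerate}
\end{theorem}

For odd $L$, call $S\subseteq[1,\frac{L-1}2]$ a \emph{run} if $|S|\geq2$ and consecutive elements of $S$ differ by at most $2$. Cutting $S$ into consecutive pairs and at most one triple, we see from (d) that $\cir S_L$ has a Hamilton decomposition. We fix the notation
\[
Y=\cir{1,2},\qquad H=K_M-Y,\qquad h=\frac{M-5}{2}\geq3 .
\]
The graph $H$ splits into $h$ Hamilton cycles, two of which are $\cir4$ and $\cir8$. Indeed, the remaining differences are units if $M\in\{11,13\}$, and form a run otherwise.

The next lemma is a weak form of a result of \cite{ASSW} on cycles of lengths $3$ and $5$. We derive the exact statement that we need.

\begin{lemma}\label{short}
If $u\geq3$ and $u\notin\{4,6\}$, then $K_u^*$ has a $2$-factorization in which every cycle has odd length at most $11$.
\end{lemma}
\begin{proof}
For $u\leq100$, the graph $K_u^*$ factors into copies of any $2$-regular graph of order $u$ whose cycle lengths are not $[3,3]$, $[4,5]$, $[3,3,5]$ or $[3,3,3,3]$; see \cite{Mes}. So let $u=2x+w>100$ with $w\in\{1,2\}$, and use induction.

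There is a prime power $q\geq7$ with $6q+3\leq x\leq8q$: use $7,8,9,11,13,16,19,23,25$, and then the existence of a prime between $q$ and $6q/5$ for $q\geq25$ \cite{Nag}. Write $x=6q+a+b$ with $a,b\in\{0\}\cup[3,q]$. Truncate two groups of a transversal design $\mathrm{TD}(8,q)$ to sizes $a$ and $b$, and double every point. A block of size $s=6,7,8$ becomes a copy of $K_s[2]$. By \cite{BCDT}, this graph splits into $s$ $2$-regular graphs, the $i$-th covering all parts but the $i$-th, with cycles of length $5,3,7$ respectively.

The blocks through a point therefore yield a $2$-regular graph covering everything outside the group of that point. Add $w$ new vertices. A group of size $y>0$ accounts for $y$ of these graphs, and we complete them with the $y$ factors of $K_{2y+w}^*$, placed on the doubled group and the new vertices. If $w=2$, we put the edge joining the new vertices in each removed $1$-factor.
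\end{proof}

\subsection{Lifts, row-sum matrices and projections}

A \emph{lift} of $G$ is a spanning subgraph of $G[u]$ having a perfect matching over each edge of $G$. Let $D$ be an oriented $M$-cycle. Composing the matchings of a lift of $D$ once around $D$ gives a permutation of $\Z_u$, its \emph{holonomy}. Each $r$-cycle of the holonomy corresponds to a cycle of length $rM$ in the lift. A lift is \emph{straight} if all its cycles have length $M$, and \emph{double} if they all have length $2M$. As $M$ is odd, every $C_M$-factor of $D[u]$ is a straight lift. If the matchings are translations, we speak of a \emph{voltage lift}, and the sum of the translations around $D$ is its \emph{net voltage}.

\begin{rem}\label{relabel}
A \emph{relabelling} permutes the vertices within each layer. It preserves $G[u]$ and $G[K_u]$. Hence, when $K_M$ is split into edge-disjoint subgraphs, the factorizations of their blow-ups may be relabelled independently. Two lifts of $D$ with conjugate holonomies differ by a relabelling. Two voltage lifts with the same net voltage differ by a translation of each layer.
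\end{rem}

A \emph{row-sum matrix} over $\Z_u$ is a matrix whose columns are permutations of $\Z_u$ \cite{BDPT}. If there are $M$ columns, its rows are voltage lifts which factorize $D[u]$.

\begin{lemma}\label{hall}
For $k\geq2$ there is a row-sum matrix over $\Z_u$ with $k$ columns in which $u-1$ of the row sums are arbitrarily prescribed. All $u$ row sums add up to $ku(u-1)/2$.
\end{lemma}
\begin{proof}
By Hall's theorem \cite{Hall}, any $u$ elements of $\Z_u$ with sum zero are the row sums of a row-sum matrix with two columns. Choose the first $k-2$ columns arbitrarily and apply this to the last two.
\end{proof}

\begin{lemma}\label{uniform}
If $u\neq2$ and $r\mid u$, then $C_M[u]$ has a $C_{rM}$-factorization. If $u$ and $N\geq4$ are even, $k\geq3$ and $N\mid ku$, then $C_k[u]$ has a $C_N$-factorization.
\end{lemma}
\begin{proof}
For the first claim, take a factorization into straight lifts and compose all matchings over one edge with a fixed permutation whose cycles have length $r$. For the second, apply Theorem~\ref{tools}(a),(b) to $C_k[u/2][2]$.
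\end{proof}

We also use a form of the projections of \cite{ASSW}. Given a cycle $(z_0,\dots,z_{r-1})$ with vertices in $\Z_u$ and \emph{steps} $\epsilon_0,\dots,\epsilon_{r-1}\in\Z_M$, its \emph{projection} consists of the edges $(i,z_j)(i+\epsilon_j,z_{j+1})$, for $i\in\Z_M$ and $j\in\Z_r$. These form disjoint cycles whose length is $r$ times the order of $\sum\epsilon_j$ in $\Z_M$.

\subsection{Trades}\label{sec:trades}

To \emph{switch} on $(x_0,x_1,x_2,x_3)$ is to exchange the edges $x_0x_1,x_2x_3$ of one factor with the edges $x_0x_2,x_1x_3$ of another. Let $d$ be a unit of $\Z_M$, and set $D=\cir d$ and $D'=\cir{2d}$. Switching on $(0,d,2d,3d)$ turns $D$ and $D'$ into Hamilton cycles
\[
E=(0,2d,d,3d,4d,\dots)\quad\text{and}\quad E'=(0,d,-d,-3d,\dots,2d,3d,5d,\dots).
\]
In the proofs of the next two lemmas we may take $d=1$.

\begin{lemma}\label{swap}
Let $\omega+\omega'+\eta+\eta'\in2\Z_u$. Suppose that factorizations of $D[u]$ and $D'[u]$ contain voltage lifts with net voltages $\omega$ and $\omega'$. After translating the layers in each factorization, these two lifts can be replaced by voltage lifts of $E$ and $E'$ with net voltages $\eta$ and $\eta'$.
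\end{lemma}
\begin{proof}
By Remark~\ref{relabel}, we only need voltages on $D\cup D'$ whose sums along $D,D',E,E'$ are $\omega,\omega',\eta,\eta'$. A unit voltage on the edge $\{3,4\}$, $\{1,2\}$, $\{0,1\}$ or $\{0,2\}$ contributes $(1,0,1,0)$, $(1,0,-1,0)$, $(1,0,0,1)$ or $(0,1,1,0)$, respectively. These vectors generate all integer vectors with even sum.
\end{proof}

The following trade creates one $C_N$-factor regardless of $\gcd(M,N)$. It uses the familiar way of finding a $2$-factor in the square of a cycle; see \cite{Bry}.

\begin{lemma}\label{convert}
If $N>M$ divides $Mu$, there are straight lifts of $E$ and $E'$ whose union has a $(1,1)$-factorization.
\end{lemma}
\begin{proof}
Identify the vertices with $\Z_{Mu}$, the layers being the residue classes modulo $M$. Consider the paths
\[
A_i=(iM,iM+1,iM+2,iM+3),\qquad B_j=(jN,jN+1,jN+2,jN+3),
\]
for $0\leq i<u$ and $0\leq j<Mu/N$. If $B_j$ meets one of the layers $0,1,2,3$, then it meets a unique $A_i$, and we assign it to this $A_i$. No two paths $B_j$ meet the same $A_i$. Since $Mu/N<u$, the other paths $B_j$ can be assigned to distinct unused paths $A_i$. We obtain $u$ disjoint vertex sets, each meeting every layer at most once. Hence there is a straight lift $T$ of $\cir1$ having these sets, and thus these paths, on its $u$ cycles.

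Let $T'=\cir2_{Mu}$, which is a lift of $\cir2$. Switching $T$ and $T'$ on all the $A_i$ turns $T$ into a straight lift of $E$. It turns $T'$ into a lift of $E'$ whose cycles have vertex sets $[iM+2,(i+1)M+1]$, so this lift is straight too. Switching on all the $B_j$ instead leaves $T$ a $C_M$-factor, and turns $T'$ into cycles on the intervals $[jN+2,(j+1)N+1]$.
\end{proof}

The graph $C_M[2]$ is the union of a straight lift and a double lift. The next two lemmas remove unwanted cycles of length $2M$.

\begin{lemma}\label{pair}
If $G_1,G_2$ are edge-disjoint Hamilton cycles of $K_M$, then $(G_1\cup G_2)[2]$ factors into straight lifts of four Hamilton cycles, two of which are $G_1$ and $G_2$.
\end{lemma}
\begin{proof}
Let $\{G_3,G_4\}$ be a second Hamilton decomposition of $G_1\cup G_2$. Give voltage $1$ to one edge of $G_1\cap G_3$ and one edge of $G_1\cap G_4$, and voltage $0$ to all others. The resulting lift is straight over $G_1$ and $G_2$. Its complement has net voltage $1+M=0$ over $G_3$ and $G_4$.
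\end{proof}

\begin{lemma}\label{repair}
Let $r>r'$ be even integers in $[2,M-3]$ coprime to $M$, and let $c=(r-r')/2$. Let $Z=(x_0,\dots,x_{2M-1})$ be a cycle with $x_i$ in layer $i$. Suppose that
\[
X=\{x_0,x_1,x_r,x_{r+1}\}\quad\text{and}\quad X'=\{x_c,x_{c+1},x_{M+r-c},x_{M+r-c+1}\}
\]
lie on cycles $Q$ and $Q'$ of straight lifts of $\cir r$ and $\cir{r'}$, respectively. Then edges can be exchanged so that $Z$ becomes two $M$-cycles, while $Q$ and $Q'$ remain $M$-cycles on the same vertices.
\end{lemma}
\begin{proof}
Exchange $x_0x_1,x_rx_{r+1}$ with the edges $x_0x_r,x_1x_{r+1}$ of $Q$. Exchange $x_cx_{c+1},x_{M+r-c}x_{M+r-c+1}$ with the edges $x_cx_{M+r-c},x_{c+1}x_{M+r-c+1}$ of $Q'$. This merely reverses a segment of $Q$ and a segment of $Q'$. The cycle $Z$ becomes the $M$-cycle $(x_1,\dots,x_c,x_{M+r-c},x_{M+r-c-1},\dots,x_{r+1})$ and one cycle on the other $M$ vertices.
\end{proof}

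Any two units which differ from each other and from $1$, up to sign, can be represented as $\pm r,\pm r'$. Each of $X,X'$ meets four distinct layers. For $(r,r')=(8,4)$ these layers are $0,1,8,9$ and $2,3,6,7$, so all eight are distinct.

When $v$ is even we can also trade with the removed $1$-factor. We say that a $1$-factor $I$ \emph{converts} a $2$-factor $F$, edge-disjoint from $I$, into a $2$-factor $F'$ if $F'\subseteq F\cup I$. The remaining edges of $F\cup I$ then form the new removed $1$-factor.

\begin{lemma}\label{onefactor}
Let $u=2q$, let $N\geq4$ be an even divisor of $Mu$, and set $g=\gcd(M,N)$ and $m=M/g$. Let $F$ be a lift of a Hamilton cycle $G$ of $K_M$.
\begin{enumerate}
\item[(a)] If $F$ is a voltage lift with net voltage $1$ or $2$, then some pure $1$-factor converts $F$ into a $C_N$-factor. If $q$ is odd, we may use the one joining each $(i,x)$ to $(i,x+q)$.
\item[(b)] If $g\geq3$, then some pure $1$-factor converts $F$ into a $C_N$-factor.
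\item[(c)] Let $g,m\geq3$, let $F$ be double, and let $G$ be $D$ or $E$ with $d=1$. Then $F$ is converted into a $C_M$-factor by a $1$-factor each of whose edges has its ends in layers congruent modulo $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If the net voltage is $1$, or if $q$ is odd, join each vertex to its translate by $q$. Otherwise, join each vertex of one of the two cycles to its translate by $1$. We obtain a M\"obius ladder or a prism. Cut it into ladders with $N/2$ rungs and take their boundary cycles.

(b) Delete the matchings over every $g$-th edge of $G$. This leaves $m$ families of $u$ parallel paths with $g$ vertices each. Split each family into sets of size $N/g$, an even divisor of $u$. Join the paths of each set into a cycle by pure edges, alternately at the two ends, and extend these edges to a pure $1$-factor.

(c) Write each cycle of $F$ as $(x_0,\dots,x_{2M-1})$, with $x_i$ in layer $i+3$ for $0\leq i\leq m+1$. Replace it by $(x_1,\dots,x_m,x_M,x_{M-1},\dots,x_{m+1})$ and the cycle obtained by adding $M$ to these subscripts. The new edges form a matching of the required kind. It extends to a $1$-factor of that kind, since each congruence class of layers has an even number of vertices.
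\end{proof}

\section{Factorizations of $C_M[u]$ and $Y[K_u]^*$}\label{sec:blocks}

\subsection{Odd cycles in $C_M[n]$}

Let $R(k,L)$ be the graph on $\Z_L\times\Z_k$ with edges $(y,j)(y+\delta,j+1)$, for $|\delta|\leq2$. The existence of a $C_L$-factorization in the next lemma is due to Alspach, Schellenberg, Stinson and Wagner \cite{ASSW}. We give a construction because we need some of its properties.

\begin{lemma}\label{five}
Let $3\leq k\leq L$ be odd, with $L\geq5$. Then $R(k,L)$ has a $C_L$-factorization in which the second coordinate of every cycle winds exactly once around $\Z_k$.
\end{lemma}
\begin{proof}
Let $c$ be a proper $3$-colouring of the cycle $\cir1_k$. At first read $y$ modulo $k$. Colour the edge $(y,j)(y+\delta,j+1)$ with $c(j)$ if $\delta=2$, with $c(j+1)$ if $\delta=0$, and with the third colour if $\delta=1$. Each colour uses one value $\delta_j$ for each $j$, and $\sum\delta_j=k$ because $0$ and $2$ occur equally often. So each colour class consists of $k$-cycles. Each of these has exactly one edge with $y+\delta\geq k$, where $0\leq y<k$.

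If $L>k$, replace these edges by the following paths with the same ends and colours:
\begin{align*}
P_j&:\ (k-1,j),(k,j+1),(k+1,j),(k+2,j+1),\dots,(L-1,j),(0,j+1);\\
P'_j&:\ (k-2,j),(k,j+1),(k,j),(k+2,j+1),(k+2,j),\dots,(L-2,j),(0,j+1);\\
P''_j&:\ (k-1,j),(k+1,j-1),(k+1,j),\dots,(L-1,j-1),(L-1,j),(1,j+1).
\end{align*}
Each path has $L-k$ inner vertices. A new vertex $(y,j)$ lies on $P_{j-1},P'_{j-1},P'_j$ if $y$ is odd, and on $P_j,P''_j,P''_{j+1}$ if $y$ is even. In both cases the three colours are distinct, so we have three $C_L$-factors.

These factors cover the edges with $\delta=0$, a voltage lift of $\cir1_L$ and a voltage lift of $\cir2_L$. In each lift the voltages are $\pm1$, with integer sum $k$. Negating the voltages gives the other two factors.
\end{proof}

\begin{lemma}\label{oddblock}
Let $M=gm$ and $N=gn$, with $3\leq m<n$ odd, and let $0\leq b\leq n$. If $b$ is even or $b=n$, then $C_M[n]$ has an $(n-b,b)$-factorization.
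\end{lemma}
\begin{proof}
Let $a=(n-1-b)/2$ if $b$ is even, and $a=2$ if $b=n$. The interval $[a+1,\frac{n-1}2]$ is empty, a single unit or a run, so its circulant on $\Z_n$ splits into Hamilton cycles. Project each of them with steps $\pm1$ summing to $m$, and again with the opposite steps. As $m$ has order $g$ in $\Z_M$, we get $n-1-2a$ $C_N$-factors. The edges $(i,x)(i+1,x+\delta)$ with $|\delta|\leq a$ remain.

If $b=n$, these edges form a $g$-fold cover of $R(m,n)$, and each cycle of Lemma~\ref{five} lifts to one cycle of length $gn$.

If $b$ is even, take the rows $(x,\,x+a+1,\,-2x-a-1)$ for $-a\leq x<0$, and $(x,\,x-a,\,a-2x)$ for $0\leq x\leq a$. Extend them to length $M$ by pairs $x,-x$. Every column is a permutation of $[-a,a]$ and every row has sum $0$, so we get $2a+1$ straight lifts.
\end{proof}

\subsection{Even cycles in $C_M[u]$}

The first assertion below is known (see \cite{BBPY}), and its proof leads to the second.

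\begin{lemma}\label{tensor}
For $q\geq2$, the graph $C_M\times K_q$ has a Hamilton decomposition. If $q\equiv2\pmod4$ and $q\geq6$, it also has a $C_q$-factorization.
\end{lemma}
\begin{proof}
If $q$ is odd, project each cycle of a Hamilton decomposition of $K_q$ with steps $\pm1$ summing to $1$, and with the opposite steps.

Let $q=2k+2$ and $V(K_q)=\Z_{2k+1}\cup\{\infty\}$. Walecki's path $0,1,-1,\dots,k,-k$ has successive differences $s_j=(-1)^{j+1}j$, for $1\leq j\leq2k$, and $s_j=s_{2k+1-j}$. Close it into a cycle through $\infty$. Give the two edges with the same difference the steps $1$ and $-1$, and give step $1$ to both edges at $\infty$. The translates of the projection under $\Z_{2k+1}$ factorize $C_M\times K_q$. They are Hamilton cycles, since the steps sum to $2$.

Now let $k\geq2$ be even, so that $s_k=s_{k+1}=-k$. Before inserting $\infty$, add the edge from $-k$ to $0$ and delete the $k$-th edge of the path. The new path has differences $-k$ and $k$ once each. Give both of these edges step $-1$, and choose the other steps as before. The translates again form a factorization, and now the steps sum to $0$.
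\end{proof}

\begin{lemma}\label{evenblock}
Let $u=2q$, let $N\geq4$ be an even divisor of $Mu$, and let $0\leq j\leq q-1$. Then $C_M[u]$ factors into $2j$ $C_N$-factors, $u-2j-1$ straight voltage lifts, and one voltage lift with net voltage $\omega\equiv q(j+1)\pmod2$. If $j=q-1$, this last lift is double.
\end{lemma}
\begin{proof}
Reduction modulo $q$ identifies $C_M[u]$ with $C_M[q][2]$. If $j=q-1$, apply Theorem~\ref{tools}(a) to the Hamilton cycles of Lemma~\ref{tensor}. The lifts with constant voltages $0$ and $q$ remain.

Let $j\leq q-2$. Take a row-sum matrix over $\Z_q$ with three columns, having $j$ rows of sum $1$, then $q-j-1$ rows of sum $0$, and one last row. Replace each row by two preimages over $\Z_u$ which differ by $q$ in every entry. The first $j$ rows give $j$ pairs of \emph{twins}. Each row of sum $0$ gives a row of sum $0$ and a \emph{bad} row of sum $q$. The last row gives two rows $W,W'$.

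We now append pairs of columns. The first column of a pair is a permutation of $\Z_u$ in which twins differ by $q$. The second is its negative, possibly with the entries of some pairs of non-twin rows exchanged. If two such rows have entries $x,y$ in the first column, the exchange adds $x-y$ and $y-x$ to their sums.

For the first pair of columns, match up the bad rows, using $W$ as well if their number is odd. Give matched rows entries differing by $q$, and exchange them. All bad rows now have sum $0$. With the second pair of columns, transfer the sum of $W'$ to $W$. This is possible because the entries of $W$ and $W'$ occupy at most two of the $q$ cosets of $\{0,q\}$. Append further pairs without exchanges until there are $M$ columns.

Each pair of twins forms $G[2]$ for a Hamilton cycle $G$ of $C_M[q]$, and so gives two $C_N$-factors. All other rows except $W$ have sum $0$. Modulo $2$, the whole matrix has sum $q$ and so does each pair of twins, which gives the parity of $\omega$.
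\end{proof}

\begin{lemma}\label{evenpair}
Let $u\geq4$ and $N\geq4$ be even, with $N\mid Mu$. Let $D,D',E$ be as in Section~\ref{sec:trades}, and let $0\leq\gamma\leq2u-3$.
\begin{enumerate}
\item[(a)] If $\gamma$ is odd, then $(D\cup D')[u]$ has a factorization which becomes a $(2u-\gamma,\gamma)$-factorization after one conversion as in Lemma~\ref{onefactor}(a).
\item[(b)] If $\gamma$ is even, then $(D\cup D')[u]$ has a $(2u-\gamma,\gamma)$-factorization, except possibly when $\gamma\equiv u\equiv2\pmod4$ and $\gamma\geq u$. In that case the same holds with one $C_M$-factor replaced by a double lift of $E$.
\end{enumerate}
The factors always include straight lifts of $D$ and $D'$, and in (a) these are voltage lifts.
\end{lemma}
\begin{proof}
Let $u=2q$. Apply Lemma~\ref{evenblock} to $D[u]$ and $D'[u]$, with parameters $j,j'$ such that $j+j'=\lfloor\gamma/2\rfloor$. Then $\omega+\omega'\equiv q\lfloor\gamma/2\rfloor\pmod2$. We use Lemma~\ref{swap} with $\eta'=0$. If $\gamma$ is odd, choose $\eta\in\{1,2\}$ of the right parity. If $\gamma$ is even, choose $\eta=0$, unless $\gamma\equiv u\equiv2\pmod4$, in which case choose $\eta=q$.

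It remains to avoid the double lift when $\gamma\equiv u\equiv2\pmod4$ and $\gamma<u$. Take $j=\gamma/2$, so that $\omega$ is even. Factor $D'[u]$ into straight lifts, relabelled so that one has all voltages $0$. Now apply Lemma~\ref{swap} with $\omega'=\eta=\eta'=0$.
\end{proof}

\subsection{Covering the pure edges}

\begin{theorem}\label{absorb}
If $u\notin\{4,6\}$, then $Y[K_u]^*$ has a $C_M$-factorization. If $u\in\{4,6\}$, it factors into $C_M$-factors and one lift of $\cir1$ whose cycles have length $M$ or $2M$. For $u=4$ there is at most one $2M$-cycle. For $u=6$, the two vertices of a $2M$-cycle in any layer are joined in the removed $1$-factor.
\end{theorem}
\begin{proof}
Let $u\notin\{4,6\}$, and take the factorization of $K_u^*$ from Lemma~\ref{short}; it is empty if $u\leq2$. Each of its $k$-cycles gives a copy of $R(k,M)$, so each of its factors gives five $C_M$-factors by Lemma~\ref{five}. If $u$ is odd, $u$ disjoint copies of $Y=\cir1\cup\cir2$ remain. If $u$ is even, $u/2$ disjoint copies of $Y[2]$ remain, and Lemma~\ref{pair} applies.

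\medskip
Case 1: $u=6$. Here $Y[K_6]^*=Y[K_3][2]$. Let $\cF$ be the factorization of $Y[K_3]$ just described, with $c(j)=j$ in Lemma~\ref{five}. Its $21$ cycles form seven orbits of size $3$ under translation by $\Z_3$. Two of the orbits, $O_1$ and $O_2$, are the lifts of $\cir1$ and $\cir2$ with all voltages $0$.

Let $\pi$ translate layers $0$ and $1$ by $1$ and fix the other layers. Form a bipartite multigraph $B$ whose vertices are the seven cycle orbits of $\cF$ and the seven of $\pi\cF$. Each orbit of edges of $Y[K_3]$ is an edge of $B$, joining the two cycle orbits which contain it.

We claim that $B$ is connected. Call an edge of $Y$ \emph{moved} if exactly one of its ends is in $\{0,1\}$. Then $\pi$ cyclically permutes the three edge orbits over a moved edge, and fixes all other edge orbits. An odd cycle cannot lie entirely over moved edges, so every orbit $O$ of $\cF$ is adjacent to $\pi O$. It follows that the orbits of $\cF$ passing over a given moved edge lie in one component, which contains $O_1$ or $O_2$. Every cycle of $\cF$ meets layer $0$ or $1$, and therefore passes over a moved edge. Finally, one cycle visits the layers $0,0,2,3,\dots,M-1$ in this order. It passes over both $\{0,2\}$ and $\{M-1,0\}$, which proves the claim.

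In a connected multigraph, any set of vertices of even size is the set of odd-degree vertices of some subgraph. Choose such a subgraph for $O_1$ together with the seven orbits of $\pi\cF$. Give the corresponding edges of $Y[K_3]$ voltage $1\in\Z_2$, and all others voltage $0$. In the resulting lift, every cycle of $\cF$ gives two $M$-cycles, except that the cycles of $O_1$ give $2M$-cycles. In the complementary lift, every cycle of $\pi\cF$ has net voltage $1+M=0$. This is the required factorization.

\medskip
Case 2: $u=4$. We start with five layers and write $i_x$ for $(i,x)$. Let $F_1$ consist of
\begin{gather*}
(0_1,1_2,1_1,3_2,3_1),\quad(0_2,0_3,0_0,2_1,3_0),\\
(1_0,3_3,4_2,4_3,4_0),\quad(1_3,2_0,2_3,2_2,4_1),
\end{gather*}
and obtain $F_2$ by adding $2$ to all subscripts. Let $F_3$ consist of
\[
(0_0,1_1,1_0,2_1,4_0),\quad(0_3,2_0,3_1,3_0,4_1)
\]
and the two cycles obtained by adding $2$ to all subscripts. For $L=5$ these are edge-disjoint $C_L$-factors with the following properties.
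\begin{enumerate}
\item Their union consists of a $4$-cycle in each layer, a lift of $\cir1_L$ and a lift of $\cir2_L$.
\item Each cycle has exactly one edge lying over $\{L-1,0\}$, $\{L-2,0\}$ or $\{L-1,1\}$. The four edges over the first pair are in $F_3$. Over each of the other pairs, two edges are in $F_1$ and two are in $F_2$.
\item The lift of $\cir2_L$ has even holonomy.
\end{enumerate}
For the third property, the matchings along $0,2,4,1,3,0$ send $x$ to $x+1$, $x-1$, $-x$, $3-x$, $2-x$, and their composite is $x\mapsto3-x$.

To pass from $L$ to $L+2$, subdivide each edge over $\{L-1,0\}$ with one vertex of layer $L$ and one of layer $L+1$. Number the edges over $\{L-2,0\}$ by $\Z_4$, with even numbers for those in $F_1$, and subdivide edge $x$ with $L_x,L_{x+1}$ in this order. Treat the edges over $\{L-1,1\}$ in the same way, using layer $L+1$. The holonomy in property 3 acquires two $4$-cycles as factors, so all three properties persist. Hence they hold for $L=M$.

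It now suffices to prove the following: every lift of $C_M$ in $C_M[4]$ extends to a factorization whose other three factors are straight, except that one has a transposition as holonomy if the given holonomy is odd. By Remark~\ref{relabel}, only the conjugacy class of the given holonomy matters.

A factorization into four lifts can be lengthened by two layers, without changing the holonomies, by inserting a $1$-factorization of $K_{4,4}$ followed by its inverse. We can instead multiply two chosen holonomies by any chosen transposition. For this, let the two corresponding $1$-factors contain a $4$-cycle through the two points to be transposed, and exchange their edges on this cycle before inverting.

Start from $C_3[4]$, with holonomies either all trivial (Theorem~\ref{tools}(c)), or one double transposition and three trivial (Lemma~\ref{hall}). One multiplication gives the two odd classes. For a $3$-cycle, start with trivial holonomies and distinct overlapping transpositions $\sigma,\tau$. Multiply the pairs of lifts $\{1,2\},\{1,3\},\{1,2\},\{1,3\}$ by $\sigma,\tau,\sigma,\tau$ in turn. We have used at most $11\leq M$ layers.
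\end{proof}

\begin{cor}\label{complete}
Suppose that $H[u]$ has a factorization which is an $(hu-\beta,\beta)$-factorization, or becomes one after one conversion as in Lemma~\ref{onefactor}(a). If $u\in\{4,6\}$, suppose that it contains straight lifts of $\cir4$ and $\cir8$, and that these are voltage lifts if a conversion is used. Then $K_{Mu}^*$ factors into $\beta$ $C_N$-factors together with $C_M$-factors.
\end{cor}
\begin{proof}
We have $K_{Mu}=H[u]\cup Y[K_u]$. If a conversion by $I$ is used, relabel the factorization of Theorem~\ref{absorb} so that its removed $1$-factor is $I$. This finishes the proof unless $u\in\{4,6\}$.

In those cases we apply Lemma~\ref{repair}, with $(r,r')=(8,4)$, to each $2M$-cycle. The relabelling must put the sets $X$ on distinct cycles of the lift of $\cir8$, and the sets $X'$ on distinct cycles of the lift of $\cir4$. These two requirements concern disjoint sets of layers, so we need only check that they are compatible with a prescribed $I$.

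For $u=4$, at most one vertex per layer is prescribed, and there is no conflict. For $u=6$, the three vertices prescribed in a layer lie on distinct edges of the removed $1$-factor. Send them to a cycle and its translates by $1$ and $2$. Since $I$ joins $(i,x)$ to $(i,x+3)$, their images lie on distinct edges of $I$.
\end{proof}

\begin{lemma}\label{divides}
Let $N=Mn$ and $u=tn\geq3$, and let $0\leq b\leq hu$. If $u$ is odd or $tb$ is even, then $H[u]$ has an $(hu-b,b)$-factorization. If $b\leq hu-2$, it can be chosen to contain straight lifts of $\cir4$ and $\cir8$.
\end{lemma}
\begin{proof}
Write $b=iu+\gamma$ with $0\leq i\leq h-2$ and $0\leq\gamma\leq2u$, where $\gamma\leq2u-2$ if $b\leq hu-2$. By Lemma~\ref{uniform}, the cycles of $H$ other than $\cir4$ and $\cir8$ supply $iu$ $C_N$-factors, all their other factors being straight.

In each of $\cir4[u]$ and $\cir8[u]$, prescribe $u-1$ row sums in $\{0,t\}$. Trade the two remaining rows by Lemma~\ref{swap}, with $\eta,\eta'\in\{0,t\}$. Net voltage $t$ gives a $C_N$-factor, and we choose it $\gamma$ times in all. If $\gamma\leq2u-2$, we keep a prescribed row of sum $0$ in each matrix. The condition of Lemma~\ref{swap} is vacuous for odd $u$, and for even $u$ it says that $t\gamma$ is even.
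\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec:main}

Assume \eqref{nec}. By Theorem~\ref{OP} we may take $M\neq N$. Write
\[
g=\gcd(M,N),\qquad M=gm,\qquad N=gn,\qquad v=Mu,\qquad u=tn .
\]

\subsection{The proof when $M$ and $N$ are even}

By symmetry let $\beta\leq\alpha$, so that $\beta<v/4$. By part 1 of Theorem~\ref{known}, we may assume that $n\geq2$ and that $\beta$ is odd. Let $p=n$ if $n$ is odd and $p=2$ otherwise, and set $z=v/p$, a multiple of $M$. Then $K_v$ is the union of $K_p[z]$ and $p$ copies of $K_z$.

If $p$ is odd, split $K_p[z]$ into copies of $C_p[z]=C_p[z/2][2]$, and split each $C_p[z/2]$ into Hamilton cycles. If $p=2$, split $K_2[z/2]$ into Hamilton cycles and at most one $1$-factor, which becomes a $C_4$-factor of $K_2[z]$. There are at least $v/4$ factors in a $2$-factorization of $K_p[z]$. So Theorem~\ref{tools}(a) gives one consisting of $\beta-1$ $C_N$-factors, one bipartite $2$-factor $F$, and $C_M$-factors. For odd $p$, the factor $F$ lies in one copy of $C_p[z]$. Let $P$ be a perfect matching in $F$.

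If $p$ is odd, the numbers $e_i$ of edges of $P$ between consecutive parts satisfy $e_i+e_{i+1}=z$, so they all equal $z/2$. Split $P$ into sets having $g/2$ edges between any two consecutive parts. Using edges inside the parts, join each set into an $N$-cycle that winds $g/2$ times around $C_p$. If $p=2$, then $4\mid N$. Split $P$ into sets of $N/2$ edges, and join each set into an $N$-cycle by edges lying alternately in the two parts.

In both cases the added edges form a $1$-factor $I$ inside the parts, and $I$ converts $F$ into a $C_N$-factor. By Theorem~\ref{OP}, the other edges inside the parts split into $C_M$-factors.

\subsection{The proof when $M$ and $N$ are odd}

Let $11\leq M<N$, so that $m<n$.

\medskip
Case 1: $m=1$. Lemma~\ref{divides} applies to every $b$, since $t$ is even whenever $u$ is. With Corollary~\ref{complete} it settles $\beta\leq hu-2$. Otherwise $\alpha\leq(5u+1)/2\leq hu$, and by Lemma~\ref{divides} it suffices to find a $C_N$-factorization of $Y[K_u]^*=G[K_t]^*$, where $G=Y[K_n]$.

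The graph $G$ is the circulant on $\Z_N$ whose differences are $1$, $2$ and the intervals $[jM-2,jM+2]$, for $1\leq j\leq\frac{n-1}2$. Since $\varphi(N)>\varphi(M)$, there is a unit $e\neq1$ of $\Z_N$ with $e\equiv1\pmod M$. Each interval remains a run after $\pm e$ and $\pm2e$ are removed. So $G$ splits into at least seven Hamilton cycles, including $\cir1_N$, $\cir2_N$, $\cir e_N$ and $\cir{2e}_N$. We now apply our earlier results with $N$ in the role of $M$.

If $t\neq2$, use Theorem~\ref{absorb} for $\cir{1,2}_N[K_t]^*$, and straight lifts for the other cycles. If $t=2$, pair up the Hamilton cycles, with $\cir e_N$ and $\cir{2e}_N$ in different pairs, and use Lemma~\ref{pair}. Should their number be odd, leave $\cir1_N$ unpaired and split $\cir1_N[2]$ into a straight and a double lift.

Any cycles of length $2N$ now lie in a single lift of $\cir1_N$. We also have straight lifts of $\cir e_N$ and $\cir{2e}_N$ which can be relabelled independently. Hence Lemma~\ref{repair} splits all these cycles.

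\medskip
Case 2: $m\geq3$. Here $n\geq5$, so $u\notin\{2,4,6\}$. Also $M\geq g+8$, since either $g=1$, or $M\geq15$ and $g\leq M/3$.

By Lemma~\ref{oddblock}, if $G$ is the edge-disjoint union of $r$ $C_M$-factors, then $G[n]$ has an $(rn-b,b)$-factorization for every even $b\leq rn$ and every $b\in[n,rn]$. We apply this twice.

First, $K_v$ is the union of $K_m[tg][n]$ and $m$ copies of $K_{tN}$. The graph $K_m[tg]$ has a $C_M$-factorization by Theorem~\ref{Liu}, and $K_{tN}^*$ has a $C_N$-factorization. This settles all $\beta\geq tN/2+n$.

Second, consider $H[u]=H[t][n]$. If $t\neq2$, then $H[t]$ splits into $r=ht$ $C_M$-factors. If $t=2$, Lemma~\ref{pair} gives $r=4\lfloor h/2\rfloor\geq M-7$ $C_M$-factors. In this case one cycle of $H$ may be unpaired, and we factor its blow-up by $u$ into straight lifts. In both cases $r\geq tg/2+1$. So Corollary~\ref{complete} settles all $\beta\leq tN/2+n$, except for odd $\beta<n$.

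For such a $\beta$, replace the cycles $\cir4,\cir8$ of $H$ by $E,E'$, and let $G$ be a third cycle of the decomposition. The graph $(E\cup G)[t]$ has a $C_M$-factorization containing a straight lift of $E$. Blow it up by $n$, and use Lemma~\ref{oddblock} with $b=\beta-1$ on this lift and $b=0$ on the other factors. The resulting factorization of $(E\cup G)[u]$ still contains a straight lift of $E$. Factor the blow-ups of $E'$ and of the other cycles of $H$ into straight lifts. After relabelling, Lemma~\ref{convert} yields one more $C_N$-factor, and Corollary~\ref{complete} applies.

\subsection{The proof when $M$ and $N$ have opposite parities}

Let $M\geq11$ be odd and $N\geq4$ even. Then $n$ and $u$ are even, and $\alpha+\beta=Mu/2-1$.

Suppose first that $u\geq4$. By Lemma~\ref{uniform}, the blow-up of any Hamilton cycle of $K_M$ can be factored entirely into $C_M$-factors or entirely into $C_N$-factors. We do this with every cycle not mentioned explicitly below. Applying Lemma~\ref{evenpair} to $\cir4,\cir8$ with $\gamma<u$, and then Corollary~\ref{complete}, we obtain a solution whenever
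\begin{equation}\label{low}
\beta<(h-1)u=(M-7)u/2 .
\end{equation}

\medskip
Case 1: $u\geq4$ and $m=1$. Corollary~\ref{complete} settles every $\beta\leq hu-2$: use Lemma~\ref{divides} for even $\beta$, and Lemma~\ref{evenpair}(a) for odd $\beta$. So we may assume that $\alpha\leq5u/2$.

Let $t$ be odd. Then $Y[K_t]$ has a $C_M$-factorization by Theorem~\ref{absorb}. Hence $Y[K_u]^*=Y[K_t][K_n]^*$ splits into one spanning union of copies of $C_M[K_n]^*$ and several spanning unions of copies of $C_M[n]$. By Theorem~\ref{tools}(b) it has a $C_N$-factorization, whichever pure $1$-factor is removed. Write $\alpha=iu+a$ with $0\leq a<u$, so that $i\leq h-1$. On one cycle of $H$, use a row-sum matrix with $a$ rows of sum $0$ and $u-1-a$ rows of sum $t$. Convert its last row by Lemma~\ref{onefactor}(b). The other cycles of $H$ supply the remaining $iu$ $C_M$-factors.

Let $t$ be even. Then $4\mid v$ and $\alpha\leq v/4-1$. Split $K_v$ into $K_2[v/2]$ and two copies of $K_{v/2}$. The first graph has a $C_N$-factorization by Theorem~\ref{Liu}. The graph $K_{v/2}^*$ has an $(\alpha,v/4-1-\alpha)$-factorization, by induction on $t$, by Case 3 below, or by Theorem~\ref{OP}.

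\medskip
Case 2: $u\geq4$ and $m\geq3$. Let $G$ be the circulant on $\Z_M$ whose differences are the non-multiples of $m$. Those in $[3,\frac{M-1}2]$ form a run, so $G$ splits into $(M-g)/2\geq4$ Hamilton cycles, including $\cir1$ and $\cir2$.

Now $K_v$ is the union of $G[u]$ and $m$ copies of $K_{tN}$, one on each class of layers modulo $m$. These copies have $C_N$-factorizations whichever $1$-factor is removed from them. So it suffices to factor $G[u]$ into $\alpha$ $C_M$-factors together with $C_N$-factors, and we may use one conversion by such a $1$-factor.

By \eqref{low} and $M\geq g+8$, we may assume that $\alpha\leq(M-g)u/2$. The value $\alpha=u$ is immediate. For $\alpha>u$, apply Lemma~\ref{evenpair} to $\cir1,\cir2$ with $\gamma<u$. For $3\leq\alpha<u$, apply it with $\gamma=2u-\alpha$. This leaves
\[
\alpha\in\{1,2\},\qquad\text{or}\qquad 6\leq\alpha<u\ \text{ with }\ \alpha\equiv u\equiv2\pmod4 .
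\]
Recall from Lemma~\ref{evenblock} that
\begin{equation}\label{star}
\text{$C_M[u]$ factors into a straight lift, a double lift and $u-2$ $C_N$-factors.}
\end{equation}

\emph{Suppose that $g\geq3$.} For $\alpha=1$ or $2$, apply \eqref{star} to $\cir1$, and convert the double lift by part (b) or (c) of Lemma~\ref{onefactor}, respectively. For the other values, apply part (c) to the double lift of $E$ given by Lemma~\ref{evenpair}(b).

\emph{Suppose that $g=1$ and $N\equiv2\pmod4$.} Then $u=tN$. By Lemma~\ref{tensor}, $C_M[t]$ is the union of a straight lift and Hamilton cycles. Blow these up by $N$. The Hamilton cycles give $C_N$-factors by Lemma~\ref{uniform}. The straight lift gives copies of $C_M[N]$, each of which has a $(1,N-1)$-factorization by Lemma~\ref{tensor}. Thus $C_M[u]$ has a $(1,u-1)$-factorization. Using it once or twice gives $\alpha=1,2$. For the other values, obtain $\alpha-1$ $C_M$-factors from Lemma~\ref{evenpair}(a), and one more from a third cycle of $G$.

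\emph{Suppose that $g=1$ and $4\mid N$.} Then $4\mid u$, so $\alpha\in\{1,2\}$. Let $P,P'$ be $1$-factors of $K_u$ whose union is a $C_N$-factor. For $\alpha=2$, apply \eqref{star} to $\cir1$ and $\cir2$, and relabel so that the double lifts are $\cir1\times P$ and $\cir2\times P'$. Project the cycles of $P\cup P'$ with the steps $1,2,-1,-2$ repeated periodically, starting on an edge of $P$. Project them again with the opposite steps. This splits the two double lifts into two $C_N$-factors. For $\alpha=1$, apply \eqref{star} to $\cir1$ only. The steps $1,0,-1,0$ show that the pure $1$-factor formed by copies of $P'$ converts $\cir1\times P$ into a $C_N$-factor.

\medskip
Case 3: $u=2$. Here $N=2g$ with $g\geq3$, $\alpha\leq M-2$, and $K_v^*=K_M[2]$. Take a Hamilton decomposition of $K_M$ containing $\cir1$, $\cir4$ and $\cir8$. A pair of its cycles gives four straight lifts by Lemma~\ref{pair}, and a single cycle gives a straight lift and a double lift. Every cycle not used in these ways gives two $C_N$-factors by Theorem~\ref{tools}(a).

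For $\alpha=4i$, use $i$ pairs. For $\alpha=4i-1$, use $i$ pairs and convert one straight lift by Lemma~\ref{onefactor}(b). For $\alpha=4i+1$, use $i$ pairs and a single cycle, and convert the double lift in the same way. For $\alpha=4i+2\geq6$, use $i$ pairs, one being $\{\cir4,\cir8\}$, and the single cycle $\cir1$. After relabelling $\cir1[2]$, Lemma~\ref{repair} splits its double lift into two $M$-cycles.

Finally, let $\alpha=2$. If $m=1$, use two single cycles, since a double lift is then a $C_N$-factor. If $m\geq3$, the construction given in Case 2 for $g\geq3$ and $\alpha=2$ is valid for $u=2$ as well. This completes the proof of Theorem~\ref{main}. \qed

\end{document}
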